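\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Lat}{\mathbb L}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\caR}{\mathcal R}
\newcommand{\caO}{\mathcal O}
\newcommand{\caA}{\mathcal A}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{{\bf Power law bounds for avalanches in periodic
two-dimensional Abelian sandpiles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotesize
\begin{quote}
{\bf Abstract}: We study the Abelian sandpile on lattices obtained from
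$\Z^2$ by replacing edges with small two-terminal graphs. The class contains
simple planar periodic lattices that differ from $\Z^2$ in an arbitrarily
small fraction of the edges, but it does not contain $\Z^2$ itself. We prove
that the tail of the radius of a stationary avalanche lies between two
negative powers, and that the number of waves, truncated at $n$, has mean of
order $\log n$. The proof constructs a function of the sandpile that detects
where the associated spanning tree is rooted and is almost conserved by waves.
It rests on an exact identity for random walk in an environment made of noisy
observations of the tree.
\end{quote}
\normalsize

\vspace{12pt}

\section{Introduction}
\label{sec:intro}

The paper \cite{J11} showed that in dimensions $2$ and $3$ the stationary
measure of a sandpile with bulk dissipation $\gamma$ is within a power of
$\gamma$ of the critical one on cylinder events. Dissipation was proposed in
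\cite{JRS} as a route to the critical exponents of avalanches. The basic
prediction about these, due to Bak, Tang and Wiesenfeld \cite{BTW}, is that
the size of an avalanche in two dimensions has a power law tail.

On $\Z^d$, $d\ge3$, there are power law bounds in both directions \cite{BHJ}.
The exponents are known for $d\ge5$ \cite{Hut}, and have been announced for
$d=3$ \cite{LLS}. On $\Z^2$, an avalanche reaches distance $r$ with
probability at least $r^{-3/4+o(1)}$ \cite{BHJ}. The upper bound is the hard
one, because the expected number of topplings at the origin is infinite. Only
recently did Bou-Rabee \cite{BR} prove that planar avalanches are finite, with
a bound $C(\log r)^{-a}$ on the same probability. In the present paper we
prove a power law upper bound on a class of lattices that includes arbitrarily
sparse periodic modifications of $\Z^2$. We know of no earlier bound of this
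kind for an undirected sandpile on a periodic two-dimensional graph. Our method
does not cover the unmodified square lattice, where the problem stays open.

We begin with the model; see \cite{Dhar,HLMPPW} for the facts quoted. On a
finite connected loopless multigraph with one or more sinks, a configuration
gives each non-sink vertex a height in $\{0,1,\dots\}$. A vertex whose height is
at least its degree may \emph{topple}, sending a grain along each of its
edges. Grains that reach a sink are lost. The final stable configuration, and
the number of times each vertex topples, do not depend on the order of
topplings. Adding a grain at a given vertex and stabilizing permutes the
\emph{recurrent} configurations, and the uniform measure on these is the
stationary state.

Next we define the lattices. A \emph{link} is a finite connected loopless
multigraph $H$ with two terminals $a,b$. Let $\caR_H$ be the set of recurrent
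configurations on its other vertices when both terminals are sinks. Given
$s\in\caR_H$, \emph{fire} $a$: send a grain along each edge at $a$, and
stabilize. Let $t_{ab}(s)$ be the number of grains that arrive at $b$, and
define $t_{ba}(s)$ in the same way. We call $H$ \emph{polar} if the points
$(t_{ab}(s),t_{ba}(s))$, $s\in\caR_H$, do not all lie on a line. A single edge
is a link that is not polar.

Let $\Lat$ be obtained by replacing each edge $e$ of $\Z^2$ with a link $H_e$
from a finite list. We assume throughout that:
\begin{itemize}
\item[(A1)] all the links have the same effective conductance $\kappa$ between
their terminals;
\item[(A2)] for some $k$, every $k\times k$ square contains a horizontal and a
vertical edge whose links are polar.
\end{itemize}
Here are two examples.
\begin{itemize}
\item[(a)] Put a vertex in the middle of every edge $ab$, and join it to $a$ by
two edges and to $b$ by one. Its heights $0,1,2$ give the points
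$(0,0),(1,0),(1,2)$, so the link is polar.
\item[(b)] Let $H$ consist of a $4$-cycle $a\,u\,w\,v$, an edge $wb$ and a path
$a\,p\,b$. It has conductance $1$. With heights $1,1,0$ at $u,v,p$, the heights
$0,1,2$ at $w$ give the same three points. So we may use $H$ on two edges in
each $k\times k$ block, for any $k$, and leave all other edges of $\Z^2$ as
they are. The resulting lattice is simple, planar and periodic.
\end{itemize}

The vertices of $\Z^2$ are called \emph{sites}, and $o$ is the origin. Let
$\La=[-L,L]^2\cap\Z^2$. Keep the links with a terminal in $\La$, and make the
sites outside $\La$ sinks. Let $\caR$ be the set of recurrent configurations of
this graph, and $\nu_L$ the uniform measure on $\caR$. Add a grain at $o$, and
let $u(x)$ be the number of times $x$ topples. The \emph{radius} $R$ of the
avalanche is the supremum of $|x|$ over the sites that topple (zero if there
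are none), and $N=u(o)$ is its \emph{number of waves}.

\begin{theorem}
\label{thm:main}
There are constants $\alpha,c>0$ and $C<\infty$, depending on $\Lat$, such that
$\nu_L(R>r)\le Cr^{-\alpha}$ for all $L,r\ge1$. The measures $\nu_L$ have a weak
limit $\nu$, and
\[
  c\,r^{-2}\le \nu(R>r)\le C\,r^{-\alpha},\qquad r\ge1.
\]
\end{theorem}

\begin{theorem}
\label{thm:waves}
There are constants $c>0$ and $C<\infty$ such that
\[
  c\log n\le \E_\nu\min(N,n)\le C\log n,\qquad n\ge2.
\]
In particular $\nu(N\ge n)\le Cn^{-1}\log n$ and
$\limsup_{n\to\infty}n\,\nu(N\ge n)>0$.
\end{theorem}

\begin{remark}
The total number of topplings lies between $R$ and $C(R+1)^4$; see
\eqref{e:apriori}. So its tail also lies between two negative powers. The
exponent $1$ in Theorem \ref{thm:waves} is the one predicted for $\Z^2$ in
\cite{PKI}.
\end{remark}

\begin{remark}
Our $\alpha$ is not explicit and depends on $k$, and we have not tried to
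optimize the lower bound. The lattice $\Z^2$ is excluded because it has no
polar links. We need their states in Section \ref{ssec:signs}, to read
directions in the spanning tree from the sandpile in a local and exact way.
\end{remark}

The decomposition into waves is from \cite{IKP}, and was developed in
\cite{JR,BHJ}. Burning with a set held back is from \cite{JW}, and Lemma
\ref{lem:volume} is an analogue of results of \cite{J11,GJ}. Bou-Rabee \cite{BR}
counts the steps at which a wave loses a marked vertex, and bounds their
number by a negative power of a logarithm. We also count crossings of a cut,
but the cut is defined by a statistic that single waves hardly change.
Treating noisy observations as a random environment is the Nishimori point of
view \cite{Nish}, and Lemma \ref{lem:influence} is a version of the relation
between information and estimation error \cite{GSV}. Lemma \ref{lem:identity}
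was suggested by the exactly marginal coupling for dense polymers described in
\cite{CJRS}, and by the Mermin--Wagner arguments for reinforced walks in
\cite{MR,Sabot}. No result of those three papers is used.

\section{Link states and spanning forests}
\label{sec:forests}

We write $B(z,r)$ for the set of sites within Euclidean distance $r$ of $z$, and
$B(r)=B(o,r)$. Let $\Delta h(x)=\sum_{y\sim x}(h(y)-h(x))$ on $\Z^2$. The constants
$c,C$ may change from line to line. We use the following facts about simple
random walk on $\Z^2$ \cite[Chapters 4 and 6]{LL}.
\begin{itemize}
\item A nonnegative harmonic function on $B(2n)$ varies by at most a constant
factor on $B(n)$ (Harnack's inequality). A harmonic function bounded by $1$ on
$B(2n)$ has gradient $O(1/n)$ on $B(n)$.
\item A walk started next to a path that reaches distance $t$ avoids the path up
to distance $t$ with probability at most $Ct^{-1/2}$ (the Beurling estimate).
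\item Consider an annulus whose radii have ratio $K\ge2$. A walk whose distance
from one boundary circle is at least a fixed fraction of that circle's radius
exits through the other circle with probability at least $c/\log K$.
\item The Green function $G_\La$ of $-\Delta$ satisfies $G_\La(o,o)\le C\log L$
for $L\ge2$, and $G_\La(o,o)-G_\La(o,x)\to a(x)$ as $L\to\infty$, where
$a(x)=\frac1{2\pi}\log|x|+O(1)$.
\end{itemize}

\subsection{Networks}

A \emph{network} is a finite set of vertices, some of which are \emph{roots},
with weights $c(x,y)\ge0$ on directed edges. A \emph{forest} $F$ chooses an
outgoing edge at each non-root vertex without creating a cycle. Its weight
$c(F)$ is the product of its edge weights, and $Z=\sum_Fc(F)$ is assumed
positive. The \emph{past} of a set $B$ consists of the vertices whose path to a
root meets $B$.

The walk on the network jumps from $x$ to $y$ at rate $c(x,y)$ and stops at the
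roots. Let $\Delta_c$ be its generator and $G=(-\Delta_c)^{-1}$ its Green function.
By the matrix tree theorem \cite{Chaiken}, $Z=\det(-\Delta_c)$, and $ZG(x,z)$ is the
weight of the forests that have $z$ as an extra root and $x$ in its component.
The harmonic function with values $\varphi$ on the roots is
\begin{equation}
\label{e:harm}
  h(x)=Z^{-1}\sum_F c(F)\,\varphi(\text{root of $x$ in $F$}).
\end{equation}
Wilson's algorithm \cite{Wilson} samples $F$ with probability $c(F)/Z$.

A network \emph{contains} $A\subset\Z^2$ if no site of $A$ is a root, and the edges
at sites of $A$ are those of $\Z^2$, with weight $1$ in both directions. Their
other endpoints may be roots, or may be identified with each other. An annulus
$A$ \emph{splits} the network if the network contains $A$, and the remaining
vertices form an inner and an outer side with no edges between them.

\subsection{Counting recurrent configurations}

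Let $\caR'$ be the set of recurrent configurations when $o$ is also a sink, and
let $\Pr'$ be the uniform measure on $\caR'$. Firing $o$ and stabilizing defines a
permutation $T$ of $\caR'$, in which each vertex topples at most once. The
\emph{wave} $W=W(\xi)$ of $\xi\in\caR'$ consists of $o$ and the sites that topple.
Let $\partial W$ be the set of edges of $\Z^2$ with exactly one endpoint in $W$.

Given \emph{link states} $s_e\in\caR_{H_e}$, put $c_s(x,y)=t_{yx}(s_e)/\kappa$ for
$e=\{x,y\}$. By a \emph{tree} we mean a forest on $\La$ rooted at the sites
outside $\La$. By a \emph{two-forest} we mean one that has $o$ as a further root.

\begin{lemma}
\label{lem:count}\ \\
(i) The number of elements of $\caR$ with link states $s$ is
$\kappa^{|\La|}\sum c_s(F)$, where the sum is over trees.\\
(ii) The number of elements of $\caR'$ with link states $s$ and wave $W$ is
$\kappa^{|\La|-1}\sum c_s(F)$, where the sum is over two-forests in which the
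component of $o$ is $W$.\\
(iii) Burn from the sink while holding $B\subset\La$ unburnt, and let $D$ be the
set of sites left unburnt. The number of elements of $\caR$ with link states $s$
and $D=A$ is $\kappa^{|\La|}\sum c_s(F)$, where the sum is over trees in which the
past of $B$ is $A$.\\
(iv) If $s_e$ is uniform on $\caR_{H_e}$, then $c_s(x,y)$ has mean $1$.
\end{lemma}

\begin{proof}
In Dhar's burning test a vertex burns when its height plus its number of edges
to burnt vertices is at least its degree. A stable configuration is recurrent
exactly when everything burns. While just one terminal $y$ of a link is burnt,
the link offers $t_{yx}$ burnt edges to the other terminal $x$. Once both are
burnt, the link burns completely if and only if its state is recurrent.

Put $d(x)=\deg(x)-1-\eta(x)\ge0$ for a site $x$ of height $\eta(x)$. It follows
that a configuration is recurrent if and only if its link states are recurrent
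and the sites can be ordered, roots first, so that
\[
  d(x)<\sum_{y\text{ before }x}t_{yx}\qquad\text{for every non-root site $x$.}
\]
This inequality already forces $\eta(x)\ge0$. Such functions $d$ are the parking
functions of the directed multigraph with $t_{yx}$ edges from $x$ to $y$. Their
number equals the number of forests of that multigraph \cite[Theorem 2.1]{PS}.
This proves (i).

For (ii), burn from $o$ first. A configuration is in $\caR'$ and has wave $W$ if
and only if two conditions hold. First, $d$ is a parking function for the graph
induced on $W$ and rooted at $o$. Second, $d(x)-\sum_{y\in W}t_{yx}$ is a parking
function for the graph with $W$ removed. Now multiply the two counts.

For (iii), the conditions are the following. Outside $A$, $d$ is a parking
function for the graph with $A$ removed. On $A$, the function
$d(x)-\one_{x\notin B}\sum_{y\notin A}t_{yx}$ is a parking function for the graph
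rooted at $A^c$ in which only the sites of $B$ keep their edges to $A^c$.

For (iv), firing $y$ permutes $\caR_{H_e}$. Hence the mean number of topplings is
harmonic inside the link, with values $1$ at $y$ and $0$ at $x$. The mean number
of grains that arrive at $x$ is the resulting current, which is $\kappa$.
\end{proof}

A forest uses each edge of $\Z^2$ at most once, in one direction. So summing over
$s$ replaces $c_s$ by unit weights. In particular
$|\caR'|/|\caR|=G_\La(o,o)/\kappa\le C\log L$.

\subsection{Waves}

Let $\eta\in\caR$, and suppose that $o$ topples when a grain is added there. We
stabilize by repeatedly toppling $o$ once and then stabilizing all other
vertices. Let $\xi_i$, $1\le i\le N$, be the configuration away from $o$ just
before the $i$-th toppling of $o$. Then $\xi_1$ is the restriction of $\eta$, it
lies in $\caR'$, and $\xi_{i+1}=T\xi_i$. The sites that topple in round $i$ form
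$W(\xi_i)$.

At the start of each round $o$ holds exactly $\deg(o)$ grains. So $\xi_i$ determines
the final configuration, and hence $\eta$. It also determines $i$, since legal
topplings never repeat a configuration. Therefore, for every $\Psi\ge0$,
\begin{equation}
\label{e:waves}
  \E_{\nu_L}\sum_{i=1}^N\Psi(\xi_i)\le\frac{|\caR'|}{|\caR|}\,\E'\Psi .
\end{equation}

We need one standard estimate on the tree.

\begin{lemma}
\label{lem:past}
If $B(x,2t)\subset\La$, then in the uniform tree the past of $x$ leaves $B(x,t)$
with probability at most $Ct^{-1/2}$.
\end{lemma}

\begin{proof}
The past is enclosed by the dual of the outgoing edge of $x$, together with the
dual tree path between two adjacent faces at $x$. Root the dual tree at a corner
face. The path is the union of the two branches from these faces to the point
where they merge. In Wilson's algorithm either branch can be generated second.
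It is then contained in a walk stopped on hitting the path of the other face.
The Beurling estimate now gives the bound.
\end{proof}

\subsection{Noisy signs}
\label{ssec:signs}

Orient each edge of $\Z^2$ as $e=(e^-,e^+)$. If $H_e$ is polar, the functions $1$,
$c_s(e^-,e^+)$ and $c_s(e^+,e^-)$ of $s_e$ are linearly independent. So there is a
function $w$ on $\caR_{H_e}$ such that, for uniform $s_e$,
\[
  \E\,w=0,\qquad \E[w\,c_s(e^-,e^+)]=1,\qquad \E[w\,c_s(e^+,e^-)]=-1 .
\]
Let $\caO$ be a set of edges with polar links, and let $\eps\le1/2$ be so small
that $\eps|w|\le1$. Given a configuration, draw independent \emph{signs}
$\sigma_e=\pm1$, $e\in\caO$, with probabilities $\frac12(1\pm\eps w(s_e))$.

Signs can also be attached to any network in which the edges of a set $\caO$ have
unit weights. Put
\[
  c_\sigma(e^-,e^+)=1+\eps\sigma_e,\qquad c_\sigma(e^+,e^-)=1-\eps\sigma_e,
  \qquad e\in\caO,
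\]
and keep the other weights. The \emph{signed forest} has law
\begin{equation}
\label{e:signed}
  \Pr(F,\sigma)=2^{-|\caO|}\,c_\sigma(F)/Z ,
\end{equation}
where $Z$ is computed with the original weights. Given $\sigma$, the forest has
weights $c_\sigma$. Forgetting some signs gives the same model with a smaller
$\caO$. Conditioning on some signs gives the same model with altered weights on
those edges. The parameter $\eps$ may be allowed to depend on the edge.

Summing over the link states in Lemma \ref{lem:count} gives the next statement.

\begin{corollary}
\label{cor:law}
Under $\nu_L$, the signs have the same law as in the signed tree. Under $\Pr'$,
the pair $(W,\sigma)$ has the law of the component of $o$ and the signs in the
signed two-forest. Given $W$, the link states on $\partial W$ are independent and
uniform, and are independent of the other link states.
\end{corollary}

The last assertion holds because the count in Lemma \ref{lem:count}(ii) does not
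involve the links on $\partial W$.

\section{Strategy of the proof}
\label{sec:strategy}

Before an avalanche, the signs come from a tree rooted at the boundary. Inside a
large wave they come from a tree rooted at $o$. We shall find, at each scale
$\rho$, a function of the signs that notices this difference, but that one wave
can change only by a negative power of $\rho$. Adding these functions over order
$\log r$ scales separates the two situations up to an error $r^{-c}$. A large
avalanche has to pass from one to the other, and \eqref{e:waves} will show that
this is unlikely.

Let $\caO_\rho$ be the set of edges with polar links that have both endpoints in
$\{3\rho\le|y|\le8\rho\}$. For a function $f$ of the signs, let $\bar f$ be its
conditional mean given the configuration.

\begin{proposition}
\label{prop:key}
There are constants $\beta,c>0$, $K\ge100$ and $C,\rho_0<\infty$ with the following
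property. For every $\rho\ge\rho_0$ there are $\eps>0$, $\mu\in[0,1]$ and
$f:\{\pm1\}^{\caO_\rho}\to[0,1]$ such that:\\
(a) In every network split by the annulus $\{\rho/K<|y|\le K\rho\}$, we have
$\E f\ge\mu+\beta$ if all roots are on the inner side, and $\E f\le\mu-\beta$ if all
roots are on the outer side.\\
(b) For $L\ge2K\rho$,
\[
  \E'\bigl|\bar f(T\xi)-\bar f(\xi)\bigr|\le C(\log L)^C\rho^{-c}.
\]
\end{proposition}

Heuristically, a weighted sum of the signs is not enough for (a), because its
variance exceeds the square of its signal by a factor $\log\rho$. We take instead
a hitting probability for the walk with weights $c_\sigma$. The identity of
Section \ref{sec:identity} expresses its signal through the quadratic variation
of a martingale, and no logarithm is lost. For (b) we use that a wave only
reshuffles the signs on $\partial W$. We also need that, for small $\eps$, the signs
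do not reveal where $\partial W$ is. This is shown in Section \ref{sec:regular}.

\section{Decoupling and an exact identity}
\label{sec:identity}

\subsection{Decoupling across an annulus}

Write $Z^S$ for the partition function when a set $S$ is added to the roots. Let
$S_1,S_2$ be disjoint sets of non-root vertices. Let $Q(x,x')$ be the probability
that the walk from $x\in S_1$ visits $S_2$, and then first returns to $S_1$ at $x'$.
Taking the Schur complement of $-\Delta_c$ onto $S_1\cup S_2$, and then onto $S_1$,
gives
\begin{equation}
\label{e:schur}
  Z\,Z^{S_1\cup S_2}=Z^{S_1}Z^{S_2}\det(I-Q),\qquad
  -\log\det(I-Q)=\sum_{n\ge1}\frac{\tr Q^n}{n}\ge0 .
\end{equation}

\begin{lemma}
\label{lem:decouple}
Let $s,K\ge C$, and suppose that $A=\{s<|y-z|\le Ks\}$ splits a network whose roots
are all on one side. Then $Z=(1+O(K^{-c}))Z_1Z_2$, where each of $Z_1,Z_2$ depends
only on $A$ and one of the sides. Consequently, if $\caO$ lies in one side, then
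changing the other side multiplies the probability of each sign pattern by
$1+O(K^{-c})$, provided the roots stay on the same side of $A$.
\end{lemma}

\begin{proof}
Call the side with the roots side 2 and the other side 1. For an edge $e$ from
$A$ to side 2, let $p_e(y)$ be the probability that the walk from $y\in A$ leaves $A$
through $e$. Put $p=\sum_ep_e$. Take lattice circles $\Sigma_1,\dots,\Sigma_n$ in $A$
at dyadic radii, ordered from side 2 to side 1, with $n\ge c\log K$. Let $M_j$ and
$m_j$ be the maximum and minimum of $p_e/p$ on $\Sigma_j$.

Harnack's inequality gives $M_1\le Cm_1$. Between $\Sigma_j$ and side 1, the
harmonic functions $M_jp-p_e$ and $p_e-m_jp$ are nonnegative. Harnack's inequality
on $\Sigma_{j+1}$ then gives $M_{j+1}-m_{j+1}\le(1-c)(M_j-m_j)$ and $m_{j+1}\ge m_j$.
Decompose the walk into excursions from $\Sigma_n$. We find that from any vertex of
side 1, the edge by which it enters side 2 has a law within a factor $1\pm\delta$
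of a fixed law. Here $\delta=CK^{-c}$, and the fixed law depends only on $A$.

Apply \eqref{e:schur} with $S_i$ the non-root vertices of side $i$. Then $Z^{S_2}$
does not depend on side 2, $Z^{S_1}$ does not depend on side 1, and
$Z^{S_1\cup S_2}$ depends on neither. By the above, every row of $Q$ is within a
factor $1\pm\delta$ of a row vector $\pi$. Every entry of $\one-Q\one$ is within the
same factor of a number $b$ that depends only on $A$ and side 2. It remains to
show that $\det(I-Q)=(1+O(\delta))b$, which is clear if $\pi=0$.

Write $Q=(1-\delta)\one\pi+V$, so that $0\le V\le2\delta\one\pi$. Then
$\tr V^n\le(2\delta)^n$, and $\det(I-V)=1+O(\delta)$. Moreover,
\[
  \frac{\det(I-Q)}{\det(I-V)}=1-(1-\delta)\pi(I-V)^{-1}\one
  =\frac{\pi(I-V)^{-1}(\one-Q\one)}{\pi\one}=(1+O(\delta))\,b .
\]
The last assertion of the lemma follows from \eqref{e:signed}.
\end{proof}

\begin{lemma}
\label{lem:volume}
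Suppose that the event $\caA$ depends only on the heights at the sites of $B(r)$
and in the links between them. Then for $L'\ge L$,
\[
  |\nu_L(\caA)-\nu_{L'}(\caA)|\le Cr^2L^{-c}.
\]
\end{lemma}

\begin{proof}
We may assume that $L$ is large and $r\le\sqrt L/2$. Burn with $B(r)$ held. By
Lemmas \ref{lem:count}(iii) and \ref{lem:past}, the unburnt set $D$ leaves
$B(\sqrt L)$ with probability at most $Cr^2L^{-1/4}$, in either box. Fix
$A\subset B(\sqrt L)$. In the proof of Lemma \ref{lem:count}(iii), the condition on
$A$ involves only the links touching $A$, and the condition outside $A$ involves
only the other links. Hence
\[
  \nu_L(\caA,\,D=A)=\omega(\caA,A)\,Z_{\La\setminus A}/Z_\La ,
\]
where $\omega$ does not depend on $L$. Here $Z_\La$ counts trees, and
$Z_{\La\setminus A}$ counts them after the sites of $A$ are removed. Apply Lemma
\ref{lem:decouple} to the annulus $\{\sqrt L+2<|y|\le L\}$. It shows that this ratio
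changes by a factor $1+O(L^{-c})$ when $L$ is replaced by $L'$.
\end{proof}

\subsection{The identity}

Let $U\subset\Z^2$ be finite, with unit weights and with the sites adjacent to $U$
as roots. Let $\caO$ be a set of edges inside $U$, and let $\E$ refer to the signed
forest. Let $h$ be the $c_\sigma$-harmonic function with boundary values $\varphi$,
and $G$ the Green function of $c_\sigma$. For an edge $e$, put
\[
  \nabla_eh=h(e^+)-h(e^-),\qquad
  g_x(e)=\bigl(G(x,e^-)+G(x,e^+)\bigr)(\nabla_eh)^2 .
\]
The quadratic variation of $h$ along the walk accrues at $z$ at rate
$\sum_yc_\sigma(z,y)(h(y)-h(z))^2$. Since the weights lie in $[\frac12,\frac32]$,
\begin{equation}
\label{e:qv}
  \sum_eg_x(e)\le2\|\varphi\|_\infty^2 .
\end{equation}
For a function $f$ of the signs, let $D_ef=\frac12(f^+-f^-)$, where the superscript
gives the value of $\sigma_e$.

\begin{lemma}
\label{lem:identity}
For all functions $f$ of the signs and $\phi$ on $U$,
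\begin{equation}
\label{e:identity}
  -\E\Bigl[f\sum_{z\in U}\phi(z)\,\Delta h(z)\Bigr]
  =\eps\sum_{e\in\caO}\bigl(\phi(e^-)+\phi(e^+)\bigr)\,\E[\nabla_eh\;D_ef].
\end{equation}
Moreover, for $x\in U$ and $e\in\caO$,
\begin{equation}
\label{e:positive}
  \tfrac1{27}\,\eps\,g_x(e)\le\nabla_eh\;D_eh(x)\le27\,\eps\,g_x(e).
\end{equation}
\end{lemma}

\begin{proof}
Harmonicity for $c_\sigma$ reads
$-\Delta h(z)=\eps\sum_{e\in\caO,\,e\ni z}\sigma_e\nabla_eh$. Write $Z_\sigma$ for the
partition function of $c_\sigma$. A forest that uses $e$ gives $e^-$ and $e^+$ the
same root. So by \eqref{e:harm}, $Z_\sigma\nabla_eh$ does not depend on $\sigma_e$. The
law of $\sigma$ is proportional to $Z_\sigma$, and therefore
$\E[f\sigma_e\nabla_eh]=\E[\nabla_eh\,D_ef]$. This proves \eqref{e:identity}.

The resolvent identity gives
\[
  D_eh(x)=\eps\bigl(G^+(x,e^-)+G^+(x,e^+)\bigr)\nabla_eh^- .
\]
Both $Z_\sigma$ and $Z_\sigma G(x,z)$ are sums of forest weights, so flipping $\sigma_e$
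changes each by a factor of at most $3$. Hence it changes $G$ by a factor of at
most $9$, and $\nabla_eh$ by a positive factor of at most $3$. This proves
\eqref{e:positive}.
\end{proof}

\begin{lemma}
\label{lem:influence}
Let $0\le\varphi\le1$, $x\in U$ and $\eps_0\le1/2$. There is $\eps\in[\eps_0/2,\eps_0]$
such that $\sum_{e\in\caO}\E(D_eh(x))^2\le3$.
\end{lemma}

\begin{proof}
Regard the numbers $\eps\sigma_e$ as real variables $\tau_e$. Both $Z_\sigma$ and
$Z_\sigma h(x)$ are affine in each $\tau_e$, which gives
$\partial_e^2\bigl(Z_\sigma h(x)^2\bigr)=2Z_\sigma(\partial_eh(x))^2$. Let $\E_0$ denote the
average over uniform signs, and put
$I(\eps)=\E h(x)^2=\E_0[Z_\sigma h(x)^2]/Z$. Then
\[
  I'(\eps)=\frac1Z\sum_e\E_0\int_{-\eps}^{\eps}Z_\sigma\,(\partial_eh(x))^2\,d\tau_e
  \ge\frac2{3\eps}\sum_e\E(D_eh(x))^2 ,
\]
by the Cauchy--Schwarz inequality and the factor $3$ above. Since $0\le I\le1$,
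there is $\eps\in[\eps_0/2,\eps_0]$ with $I'(\eps)\le2/\eps_0$.
\end{proof}

\section{Random walk in the observed environment}
\label{sec:regular}

In this section $X$ is the walk with weights $c_\sigma$, and $E_y$ is expectation
over the walk from $y$ for fixed signs. Let $P$ range over the four discrete
harmonic polynomials $y_1$, $y_2$, $y_1^2-y_2^2$ and $y_1y_2$. For a ball $B=B(z,\ell)$
put $P_B(y)=P((y-z)/\ell)$, and let $\tau$ be the exit time from $B$. We call $B$
\emph{regular} if
\[
  |E_yP_B(X_\tau)-P_B(y)|\le\delta_0\qquad\text{for all $y\in B$ and all four $P$.}
\]
This depends only on the signs of the edges touching $B$.

Fix $K_0$ so large that the factor in Lemma \ref{lem:decouple} is at most $2$ for
the annuli $\{\ell+2<|y-z|\le K_0\ell\}$, and put $M=10^4K_0$. We call the annulus
$A(z,s)=\{s\le|y-z|\le10s\}$ \emph{good} if the balls $B(v,s/M)$ are regular for all
$v\in A(z,s)\cap\lfloor s/4M\rfloor\Z^2$. The number of these balls is bounded.

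\begin{lemma}
\label{lem:steer}
One can choose $\delta_0,c_1>0$ and $\ell_0$ so that the following holds. Let
$s\ge M\ell_0$ and let $A(z,s)$ be good. Let $\Gamma$ be a curve of length at most
$200s$ in $\{\frac32s\le|y-z|\le\frac{19}2s\}$, starting at a site. Then with
probability at least $c_1$ the walk from that site follows $\Gamma$ to within
$s/100$.
\end{lemma}

\begin{proof}
Let $B=B(v,\ell)$ be regular, with $\ell=s/M$, and let $y\in B(v,\ell/2)$. The
functions $x\mapsto E_xP_B(X_\tau)$ are $c_\sigma$-harmonic in $B$ and lie within
$\delta_0$ of $P_B$. Stop the walk from $y$ when it leaves $B(y,\ell/4)$, and let
$\theta$ be the angle between its displacement and a given direction. Optional
stopping gives
\[
  |E_y\cos\theta|+|E_y\cos2\theta|\le C(\delta_0+1/\ell_0),
\]
and we choose $\delta_0,\ell_0$ to make this at most $1/50$. Then
$E_y[(\cos\theta-\frac14)(1+\cos\theta)]\ge\frac15$. So $\cos\theta>\frac14$ with
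probability at least $\frac1{10}$.

If the direction points to a target at distance $d\ge2\ell$, such a step lowers
$d^2$ by at least $\ell^2/8$. Place targets along $\Gamma$ at spacing $10\ell$. A
bounded number of steps takes the walk from within $2\ell$ of one target to within
$2\ell$ of the next, while it stays within $20\ell$ of them.
\end{proof}

In particular, by following a curve that winds around $z$ and crosses itself, the
walk can close a circuit within $s/4$ of any circle about $z$ with radius in
$[2s,9s]$. It then hits every path that crosses this ring.

\begin{lemma}
\label{lem:regular}
There are $C$ and $\eps_1>0$ such that the following holds for $\eps\le\eps_1$,
$\ell\ge\ell_0$ and every set $\caO$. In any network that contains $B(z,K_0\ell)$, the
ball $B(z,\ell)$ fails to be regular with probability at most $C\eps^2$.
\end{lemma}

\begin{proof}
Let $q(\ell)$ be the supremum of this probability over $z$, $\caO$ and the network.
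It also bounds the conditional probability given signs away from $B(z,K_0\ell)$.
By Lemma \ref{lem:decouple}, at the cost of a factor $2$ we may assume that $\caO$
consists of edges touching $B=B(z,\ell)$, and that the network is
$U=B(z,K_0\ell)$ with its neighbours as roots.

Fix $P$, and let $h$ be $c_\sigma$-harmonic in $U$ with boundary values $P_B$. Then
$|h|\le4K_0^2$. By optional stopping, it is enough to bound the probability that
$|h-P_B|>\delta_0/2$ somewhere in $B(z,\ell+1)$.

Choose $\lambda\in(0,\frac12)$ so that $P_B$ varies by at most $\delta_0/8$ over distance
$2\lambda\ell$ in $B(z,3\ell)$. Choose $n$ with $8K_0^2(1-c_1)^n\le\delta_0/8$, and put
$s_j=100^{j-n-1}\lambda\ell$ for $0\le j\le n$. Take $\ell_1$ such that $s_0\ge M\ell_0$
when $\ell\ge\ell_1$. If $\ell\le\ell_1$, then $q(\ell)=0$ for small $\eps$, by continuity
in the weights. So assume that $\ell>\ell_1$.

For $v\in B(z,2\ell)\cap\lfloor s_0\rfloor\Z^2$, let $Y_v$ be the average of $h-P_B$ over
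$B(v,s_0)$. Since $\Delta P_B=0$, we have $Y_v=-\sum_y\phi(y)\Delta h(y)$. Here $\phi$ is
the average over $x\in B(v,s_0)$ of the simple random walk Green function
$G_U(x,\cdot)$. As $s_0/\ell$ is a constant, $0\le\phi\le C$. Apply \eqref{e:identity}
with $f=Y_v$, and then \eqref{e:positive} and \eqref{e:qv}. This gives
\begin{equation}
\label{e:var}
  \E Y_v^2\le C\eps^2 .
\end{equation}

Suppose that $h(y)-P_B(y)>\delta_0/2$ at some $y\in B(z,\ell+1)$; the other sign is
handled in the same way. By the maximum principle there is a path $\Gamma$ from
$y$ to the boundary of $U$ on which $h\ge h(y)$. Let $v_1$ be a grid point nearest to
$y$. Let $v_2$ be one nearest to the first point of $\Gamma$ at distance at least
$\lambda\ell$ from $y$. Then $\Gamma$ crosses all the annuli $A(v_i,s_j)$,
$1\le j\le n$.

If, for one $i$, all $n$ of these annuli are good, then the walk from any site of
$B(v_i,s_0)$ hits $\Gamma$ with probability at least $1-(1-c_1)^n$. In that case
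$h\ge h(y)-\delta_0/8$ on this ball, so $Y_{v_i}\ge\delta_0/4$. Otherwise there are two
irregular balls, one near $v_1$ and one near $v_2$. They have radii in
$[\ell_0,\ell/2]$, their $K_0$-fold dilates are far apart, and they belong to a fixed
family of bounded size. With \eqref{e:var} we obtain
\[
  q(\ell)\le C'\eps^2+C'\sup_{\ell_0\le\ell'\le\ell/2}q(\ell')^2 ,
\]
where $C'$ depends on neither $\ell$ nor $\eps$. If $4C'^2\eps^2\le1$, induction gives
$q(\ell)\le2C'\eps^2$ for all $\ell$.
\end{proof}

\begin{corollary}
\label{cor:hidden}
Let $\eps$ be small enough, and consider a network that contains $B(e^-,\rho)$.
Outside an event of probability at most $C\rho^{-3}$ that depends only on $\sigma$,
\[
  \Pr(\text{$e^-$ and $e^+$ have different roots}\mid\sigma)\le C\rho^{-c}.
\]
\end{corollary}

\begin{proof}
Consider the annuli $A(e^-,100^j)$ with $M\ell_0\le100^j\le\rho/100$. Their number is
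$n=\log_{100}\rho+O(1)$. By Lemma \ref{lem:regular}, each of them fails to be good
with probability at most $C\eps^2$, conditionally on the signs that decide the
others. So at least half of them are good, except with probability
$2^n(C\eps^2)^{n/2}\le C\rho^{-3}$.

Given $\sigma$, run Wilson's algorithm from $e^-$ and then from $e^+$. For the roots
to differ, the second walk must avoid the first branch in all of these annuli.
By Lemma \ref{lem:steer} this has probability at most $(1-c_1)^{n/2}$.
\end{proof}

\section{Construction of the statistic}
\label{sec:statistic}

In this section we prove Proposition \ref{prop:key}. The constants are chosen in
the following order: an integer $n_0$ depending on $k$, then $\eps_0$, then $K$, and
finally $\rho_0$.

Let $U=\{\rho/K<|y|\le K\rho\}$ and $\caO=\caO_\rho$. Let $\varphi$ be $1$ on the inner
boundary of $U$ and $0$ on the outer boundary. With $x=(\lfloor2\rho\rfloor,0)$, define
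\[
  f(\sigma)=h(x),\qquad g(e)=g_x(e).
\]
Take $\eps\in[\eps_0/2,\eps_0]$ from Lemma \ref{lem:influence}. Until the last step,
$\Pr$ and $\E$ refer to the signed forest on $U$. For small $\eps_0$, Lemma
\ref{lem:regular} shows that $A(o,\rho)$ is good with probability at least $1/2$.

\medskip
\noindent\emph{Step 1: the quadratic variation.}
Let $A'=\{4\rho\le|y|\le7\rho\}$. We claim that if $A(o,\rho)$ is good, then
\begin{equation}
\label{e:step1}
  \sum_{e\text{ touching }A'}g(e)\ge c\,(\log K)^{-2},
\end{equation}
with $c$ independent of $K$.

Let $\overline h$ be the maximum of $h$ on $\{|y|\ge5\rho\}$, and $\underline h$ its
minimum on $\{|y|\le6\rho\}$. Start the walk at $(\lfloor6\rho\rfloor,0)$. By Lemma
\ref{lem:steer} it can move radially out to distance $9\rho$, where it is a simple
random walk. So with probability at least $\zeta=c/\log K$ it reaches the outer
boundary before it comes within distance $5\rho+1$ of $o$. Hence
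$\underline h\le(1-\zeta)\overline h$. The same argument directed inwards gives
$1-\overline h\le(1-\zeta)(1-\underline h)$. Adding the two, we get
$\overline h-\underline h\ge\zeta/2$.

By the maximum principle, a path on which $h\ge\overline h$ crosses the ring of
radius $4.5\rho$. Similarly, a path on which $h\le\underline h$ crosses the ring of
radius $6.5\rho$. With probability at least $c_1$, the walk from $x$ reaches a site
$x'$ with $|x'|$ within $\rho/100$ of $5.5\rho$. On one of the two paths, $h$ differs
from $h(x')$ by at least $\zeta/4$. With probability at least $c_1$, the walk from
$x'$ hits that path before leaving $A'$. So the expected quadratic variation of
$h(X)$ accumulated in $A'$ is at least $c_1^2\zeta^2/16$. This proves
\eqref{e:step1}.

\medskip
\noindent\emph{Step 2: passing to the polar edges.}
Let $e$ be within distance $\rho/2$ of $A'$. By (A2) there is a parallel edge
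$e'\in\caO$ within distance $2k$ of $e$. For $n_0\ge20k$, the gradient estimate for
discrete harmonic functions gives
\[
  (\nabla_eh)^2\le2(\nabla_{e'}h)^2
  +Ck^2n_0^{-4}\sum_{e''\text{ touching }B(e^-,n_0)}(\nabla_{e''}h)^2
\]
when all weights are $1$. By compactness the same holds, with a larger absolute
constant $C$, when $\eps_0$ is small in terms of $n_0$. Likewise $G(x,\cdot)$ is a
positive solution of the adjoint equation on $B(e^-,4n_0)$. By Harnack's
inequality and compactness, it varies by at most an absolute factor on
$B(e^-,2n_0)$ when $\eps_0$ is small.

Let $S_j$ be the sum of $g(e)$ over the edges within distance $2jn_0$ of $A'$. The two
estimates give
\[
  S_j\le Ck^2\sum_{e\in\caO}g(e)+Ck^2n_0^{-2}S_{j+1},\qquad 2jn_0\le\rho/2 .
\]
Fix $n_0$ so that $Ck^2n_0^{-2}\le\frac12$. Iterating and using \eqref{e:qv}, we get
$S_0\le Ck^2\sum_{e\in\caO}g(e)+Ce^{-c\rho/n_0}$. Together with Step 1, this shows that
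for $\rho\ge\rho_0(K)$,
\begin{equation}
\label{e:step2}
  \E\sum_{e\in\caO}g(e)\ge c\,(\log K)^{-2}.
\end{equation}

\medskip
\noindent\emph{Step 3: proof of (a).}
Let $\E^\rin$ refer to the network on $U$ in which the inner boundary sites are the
roots, and the outer boundary is merged into one non-root vertex. Define
$\E^\rout$ with the roles exchanged. Let $Z_\sigma^\rin$ and $Z_\sigma^\rout$ be their
partition functions. In a forest of the first network, the merged vertex must
point to a site whose root is on the inner boundary. So by \eqref{e:harm},
$Z_\sigma^\rin/Z_\sigma$ is the sum of $h(z)$ over the edges from a site $z\in U$ to the
outer boundary. Similarly $Z_\sigma^\rout/Z_\sigma$ is the sum of $1-h(z)$ over the
edges to the inner boundary. Therefore
\[
  Z_\sigma^\rin-Z_\sigma^\rout=-Z_\sigma\sum_{z\in U}\Delta h(z).
\]
With unit weights, both ratios equal the effective conductance $\mathcal C$ of the
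annulus, and $\mathcal C\le C$. By \eqref{e:identity} with $\phi\equiv1$, and by
\eqref{e:positive} and \eqref{e:step2},
\[
  \E^\rin f-\E^\rout f
  =\frac{2\eps}{\mathcal C}\sum_{e\in\caO}\E[\nabla_eh\;D_ef]
  \ge c\,\eps_0^2(\log K)^{-2}=:4\beta .
\]

Now take any network as in (a). Apply Lemma \ref{lem:decouple} to
$\{\rho/K<|y|\le2\rho\}$ and then to $\{9\rho<|y|\le K\rho\}$. It shows that the mean of $f$
in that network is within $O(K^{-c})$ of $\E^\rin f$ or of $\E^\rout f$, according to
the side of the roots. Fix $K$ so that this error is at most $\beta$. Then (a) holds
with $\mu=\frac12(\E^\rin f+\E^\rout f)$.

\medskip
\noindent\emph{Step 4: proof of (b).}
Let $\xi$ have law $\Pr'$. The map $T$ permutes the state of each link on
$\partial W$, and leaves all other link states unchanged. Draw signs $\sigma$ for $\xi$
and $\sigma'$ for $T\xi$ so that they agree off $\partial W$. Condition on $W$ and on the
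signs off $\partial W$. By Corollary \ref{cor:law}, each of $\sigma$ and $\sigma'$ is then
uniform on $\{\pm1\}^{\partial W\cap\caO}$. The Poincar\'e inequality on the discrete cube
gives
\[
  \E'\bigl(f(\sigma')-f(\sigma)\bigr)^2
  \le4\sum_{e\in\caO}\E'\bigl[\one_{e\in\partial W}(D_ef)^2\bigr].
\]
Condition on $\sigma$, and use Corollaries \ref{cor:law} and \ref{cor:hidden}. Since
$|\caO|\le C\rho^2$ and $|D_ef|\le1$, the right-hand side is at most
\begin{equation}
\label{e:step4}
  C\rho^{-c}\sum_{e\in\caO}\E'(D_ef)^2+C\rho^{-1}.
\end{equation}

It remains to compare the laws of $\sigma$ under $\Pr'$ and $\Pr$. Apply
\eqref{e:schur} to the two-forest network on $\La$. Take $S_1$ to be the set of
endpoints of $\caO$, and $S_2=\La\setminus(U\cup\{o\})$. Then $Z^{S_2}$ is the partition
function of $U$, while $Z^{S_1}$ and $Z^{S_1\cup S_2}$ do not depend on $\sigma$. Let
$Q_\sigma$ be the matrix $Q$ for the weights $c_\sigma$, and $Q_0$ the one for unit
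weights. We obtain
\[
  \frac{\Pr'(\sigma)}{\Pr(\sigma)}=\frac{\det(I-Q_\sigma)}{\det(I-Q_0)}
  \le\frac1{\det(I-Q_0)} .
\]
By Harnack's inequality, the rows of $Q_0$ are comparable up to a constant. Their
sums are at most $1-c/\log L$, because the walk may escape to the sink. Hence
$\tr Q_0^n\le C(1-c/\log L)^n$, and \eqref{e:schur} gives
$1/\det(I-Q_0)\le C(\log L)^C$. By Lemma \ref{lem:influence}, the expression
\eqref{e:step4} is at most $C(\log L)^C\rho^{-c}$. Finally
$\bar f(T\xi)-\bar f(\xi)=\E'[f(\sigma')-f(\sigma)\mid\xi]$, so (b) follows from Jensen's
inequality. \qed

\section{Proofs of the theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}; upper bound]
The event $\{R>r\}$ occurs exactly when stabilizing $B(r)$ and the links touching
it makes a site outside $B(r)$ unstable. So it depends only on the heights at
the sites of $B(r+1)$ and in the links between them. By Lemma \ref{lem:volume} the
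limit $\nu$ exists, and there is a constant $A$ such that it is enough to treat
$L\le r^A$. We may assume that $r$ is large. Replacing $r$ by $r/4$ if necessary, we
may also assume that $L\ge2r$.

Let $\rho_j=K^{2j}r^{1/20}$ for $1\le j\le J$, where $J$ is maximal with
$K\rho_J\le r^{1/10}$. Then $c\log r\le J\le C\log r$. Take $f_j$ and $\mu_j$ from
Proposition \ref{prop:key} at scale $\rho_j$, and put
\[
  \Phi=\sum_{j=1}^J(\bar f_j-\mu_j).
\]
This is a function of the link states.

Under $\nu_L$ the signs are those of a network whose roots are on the outer side of
every annulus. This remains so after we condition on the signs at the other
scales. Hence by Proposition \ref{prop:key}(a), the successive conditional means
of $f_j-\mu_j$ are at most $-\beta$. Hoeffding's lemma and Jensen's inequality give
$\E_{\nu_L}e^{\beta\Phi}\le e^{-\beta^2J/2}$. Therefore
\begin{equation}
\label{e:low}
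  \nu_L(\Phi>0)\le r^{-c}.
\end{equation}

Next work under $\Pr'$, and condition on a wave $W\supset B(r^{1/8})$. By Corollary
\ref{cor:law}, the signs are then those of the network induced on $W$ and rooted
at $o$. Now the root is on the inner side of every annulus, and the same argument
gives
\begin{equation}
\label{e:high}
  \Pr'\bigl(W\supset B(r^{1/8}),\ \Phi<1\bigr)\le Cr^{-c}.
\end{equation}

Suppose that a wave leaves $B(r)$ but does not contain $B(r^{1/8})$. Then some edge
joins a site $y\in W\cap B(r^{1/8})$ to a site outside $W$. Adding this edge to the
two-forest gives a tree in which the past of $y$ is $W$. The two-forest is
determined by the tree and $y$. So by Lemmas \ref{lem:count} and \ref{lem:past},
\begin{equation}
\label{e:thin}
  \frac{|\caR'|}{|\caR|}\,\Pr'\bigl(W\not\subset B(r),\ W\not\supset B(r^{1/8})\bigr)
  \le Cr^{1/4}r^{-1/2}.
\end{equation}

If $R>r$, then $W(\xi_i)\not\subset B(r)$ for some $i$. Since $\Phi(\xi_1)=\Phi(\eta)$, at
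least one of the following occurs:
\begin{itemize}
\item[(i)] $\Phi(\eta)>0$;
\item[(ii)] some $\xi_i$ lies in the event in \eqref{e:high} or in \eqref{e:thin};
\item[(iii)] $\sum_{i=1}^N|\Phi(T\xi_i)-\Phi(\xi_i)|\ge1$.
\end{itemize}
We bound (i) by \eqref{e:low}. We bound (ii) and (iii) by \eqref{e:waves}, using
Proposition \ref{prop:key}(b) for (iii). The result is
\[
  \nu_L(R>r)\le Cr^{-c}+Cr^{-c}\log L+CJ(\log L)^Cr^{-c}.
\]
As $L\le r^A$, this is at most $Cr^{-\alpha}$ for some $\alpha>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:waves} and of the lower bound]
Each vertex topples at most once per wave, so $0\le u\le u(o)$. The Laplacian of
$u$ on $\Lat$ is bounded, because the initial and final heights are bounded. Inside
each link, $u$ is therefore within a constant of the harmonic interpolation of
its values at the terminals. By (A1) it follows that $|\Delta u|\le C$ on $\La$.

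On $B(2|x|)\subset\La$, the nonnegative function $u(o)-u$ differs by $O(|x|^2)$ from
the harmonic function with the same boundary values. It vanishes at $o$, so
Harnack's inequality gives
\begin{equation}
\label{e:apriori}
  0\le u(o)-u(x)\le C|x|^2 .
\end{equation}

By stationarity, $\E_{\nu_L}u(x)=G_\La(o,x)/\kappa$ at sites, which is Dhar's formula.
On $\{R\le r\}$ the function $u$ depends on finitely many heights, and
$\nu_L(R>r)\le Cr^{-\alpha}$ uniformly in $L$. With \eqref{e:apriori} we may pass to
the limit, and get
\begin{equation}
\label{e:dhar}
  \E_\nu[u(o)-u(x)]=\frac{a(x)}\kappa=\frac{\log|x|}{2\pi\kappa}+O(1).
\end{equation}

We have $u(o)-u(x)\le\min(N,C|x|^2)$. Taking $|x|$ of order $\sqrt n$ in
\eqref{e:dhar} gives the lower bound in Theorem \ref{thm:waves}. We also have
$N=u(o)-u(x)$ on $\{R<|x|\}$. Taking $|x|$ of order $n^{1/\alpha}$ gives
\[
  \E_\nu\min(N,n)\le\E_\nu[u(o)-u(x)]+n\,\nu(R\ge|x|)\le C\log n .
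\]
The remaining assertions of Theorem \ref{thm:waves} follow from
$\E_\nu\min(N,n)=\sum_{m\le n}\nu(N\ge m)$.

Finally, take sites $x,x'$ with $r<|x|\le2r$ and $|x'|=b|x|$, where $b$ is a large
constant integer. Then $\E_\nu[u(x)-u(x')]\ge1$ by \eqref{e:dhar}. The difference
$u(x)-u(x')$ vanishes unless $R>r$, and it is at most $Cr^2$ by \eqref{e:apriori}.
Hence $\nu(R>r)\ge cr^{-2}$.
\end{proof}

\end{document}
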